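\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\Supp}{\mathrm{Supp}}

\begin{document}

\title[Two Kummer structures: a short proof]{Two Kummer structures on generalized Kummer surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K3 surface of Picard number $19$ which resolves the quotient of an abelian surface by a symplectic group of order $3$. Under explicit arithmetic conditions, Roulleau and Sarti proved that one of the $18$ exceptional curves can be traded for a curve defined by a Pell-Fermat equation, and that this yields a second generalized Kummer structure on $X$. We give a short proof of their theorem, which treats all degrees together and does not require the computation of the N\'eron-Severi lattice. It rests on the translations of the abelian surface and on the study of a single component of the new class.
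\end{abstract}

\maketitle

\section{Introduction}

Resolving the $16$ nodes of the quotient of a complex abelian surface $A$ by $\pm1$ produces a K3 surface, the Kummer surface $\Km(A)$. By Nikulin \cite{Nikulin}, every set of $16$ disjoint $(-2)$-curves on a projective K3 surface arises in this way. Shioda \cite{Shioda} asked whether $\Km(A)$ determines $A$. In general it does not (Gritsenko and Hulek \cite{GH}), and Roulleau and Sarti \cite{RS1,RS2} made this visible by exhibiting two inequivalent sets of $16$ curves on one surface.

There is a parallel theory for a symplectic automorphism group $G$ of $A$ of order $3$. The quotient $A/G$ has nine cusps, and its minimal resolution $X=\Km_3(A)$ is a K3 surface, called a \emph{generalized Kummer surface}. The exceptional curves form a \emph{$9\bA_2$-configuration}
\[
\cC=\{A_1,B_1,\dots,A_9,B_9\},
\]
that is, nine mutually disjoint pairs of $(-2)$-curves with $A_jB_j=1$. The analogue of Nikulin's theorem is due to Barth \cite{Barth1}. The isomorphism classes of the pairs $(A,G)$ which give rise to $X$ are the \emph{generalized Kummer structures} on $X$. They correspond to the $9\bA_2$-configurations up to automorphisms \cite{KRS}, and their number is studied by arithmetic methods in \cite{Roulleau}.

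The first explicit pairs of distinct structures were found by Roulleau and Sarti \cite{RS}, in the following setting, which we keep throughout. The surface $X$ has Picard number $19$, and $L$ is the big and nef class generating $\cC^\perp\subset\NS(X)$. By \cite{Barth2}, the integer $L^2=2t$ has the form $6k+2$ or $6k$. In order to handle both cases at once, we define $m,d,\Delta$ by
\[
\begin{array}{c|ccc}
 & m & d & \Delta\\ \hline
L^2=6k+2 & 3 & 2t & 12t\\
L^2=6k & 1 & 2k & 4k
\end{array}
\]
We assume that $6L^2$, or equivalently $\Delta$, is not a square. Let $(x_0,y_0)$ be the fundamental solution of the Pell-Fermat equation
\begin{equation}\label{eq:Pell}
x^2-\Delta y^2=1.
\end{equation}
Since $x_0$ is odd, the class
\[
B_1'=my_0L-\left(\tfrac12(x_0+1)A_1+x_0B_1\right)
\]
belongs to $\NS(X)$. The result that we reprove is

\begin{thm}[Roulleau--Sarti]\label{thm:Main}
Assume that $18\nmid L^2$ or that $3\mid y_0$.

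a) The class $B_1'$ is represented by a $(-2)$-curve, $B_1'A_1=1$, and
\[
\cC'=\{A_1,B_1',A_2,B_2,\dots,A_9,B_9\}
\]
is a $9\bA_2$-configuration.

b) If in addition $x_0\not\equiv\pm1\bmod d$, then no automorphism of $X$ maps $\cC$ to $\cC'$, and $X$ carries at least two generalized Kummer structures.
\end{thm}

This contains the whole of \cite[Theorem 1]{RS}. Part b) also covers the case $18\mid L^2$, $3\mid y_0$, which appears in \cite[Section 4.1]{RS}.

The difficulty lies in part a). The proof in \cite{RS} first determines $\NS(X)$ by explicit generators and gluing vectors, according to $L^2$ modulo $18$, and deduces how many coefficients of a class can be fractional. It then shows that an auxiliary class $L'$ is nef, once for $L^2=6k+2$ and again, through four sub-cases, for $L^2=6k$. Finally it obtains the irreducibility of $B_1'$ from the morphism defined by a multiple of $L'$.

We replace these steps by two observations. The first is that subtracting from a class one of its translates cancels the coefficient of $L$. This gives the little we need about fractional coefficients, with no knowledge of the lattice. The second is that $B_1'$ is effective and has a component $\Gamma\notin\cC$ with $L'\Gamma\leq0$. The degree of $\Gamma$ is at most that of $B_1'$ for free, and one identity then forces $\Gamma=B_1'$. Neither the nefness of $L'$ nor a projective model is used.

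Several ingredients are borrowed. The class $L'$, the idea of bounding the coefficients of $\Gamma$ by means of $\Gamma^2=-2$, and the argument for part b) come from \cite{RS}. Comparing a component of a Pell divisor with the fundamental solution is the method by which Bauer computes Seshadri constants of abelian surfaces \cite[Section 6]{Bauer}. For classical Kummer surfaces, \cite{RS2} uses translations to normalize an automorphism, and also uses that a divisibility property of the fundamental solution passes to all solutions.

Section 2 contains the lemma on fractional coefficients. Parts a) and b) are proved in Sections 3 and 4. Section 5 gives examples, one of which shows that the hypothesis of Theorem \ref{thm:Main} cannot be dropped.

\section{Classes in the N\'eron--Severi lattice}

\subsection{Notations and standard facts}

The table in the Introduction gives
\begin{equation}\label{eq:md}
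mL^2=3d,\qquad \Delta=2md,\qquad 4\mid\Delta.
\end{equation}
The integer solutions of \eqref{eq:Pell} are given by $x+y\sqrt\Delta=\pm(x_0+y_0\sqrt\Delta)^n$, $n\in\ZZ$. In particular $y_0\mid y$ for each of them.

The lattice $\NS(X)$ is even. By adjunction, an irreducible curve of negative square is a $(-2)$-curve. By Riemann--Roch, if $D^2=-2$ then $D$ or $-D$ is effective. The class $L$ is primitive. The pull-back of an ample class of $A/G$ is a positive multiple of $L$, so $L\Gamma>0$ for every irreducible curve $\Gamma\notin\cC$.

Let $R_j=\ZZ A_j\oplus\ZZ B_j$ and $F_j=A_j+2B_j$, so that
\[
F_jA_j=0,\qquad F_jB_j=-3,\qquad F_j^2=-6.
\]
The lattice $R_j$ has discriminant $3$, and $R_j^\vee/R_j=\{0,\pm\frac13F_j\}$. Every $D\in\NS(X)$ has a unique orthogonal decomposition
\[
D=aL+D_1+\dots+D_9,\qquad a\in\QQ,\quad D_j\in R_j^\vee.
\]
We record where $D$ has fractional coefficients by the set
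\[
\Supp(D)=\{j\mid D_j\notin R_j\}\subset\{1,\dots,9\}.
\]

Take a fixed point of $G$ as the origin of $A$. The nine fixed points then form a subgroup, and the translations by its elements commute with $G$. They induce automorphisms of $X$, still called \emph{translations}, which preserve $\cC$, hence fix $L$, and which permute $R_1,\dots,R_9$ transitively.

\subsection{Classes with few fractional coefficients}

\begin{lem}\label{lem:Supp}
Let $D=aL+\sum D_j\in\NS(X)$ and $s=|\Supp(D)|$.

i) The integer $DL$ is divisible by $d$.

ii) If $0<s\leq3$, then $s=3$, $a\notin\ZZ$ and $18\mid L^2$.
\end{lem}

\begin{proof}
After adding elements of the lattices $R_j$, we may assume that
\[
D=aL+\sum_{j\in\Supp(D)}\pm\tfrac13F_j,\qquad\text{so that}\quad D^2=a^2L^2-\tfrac23s.
\]

i) We have $3aL\in\NS(X)$, thus $3a\in\ZZ$. If $m=1$, then $DL=3ad$. If $m=3$, then $a\in\ZZ$ because $aL^2=DL$ is an integer and $3\nmid L^2$, and we have $DL=ad$.

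ii) Let us first check that
\begin{equation}\label{eq:six}
a\in\ZZ\quad\Longrightarrow\quad s=0\ \text{ or }\ s\geq6
\end{equation}
(this is known from \cite[Lemma 1]{Barth1}). If $a\in\ZZ$, the class $D-aL$ is integral, of square $-\frac23s$, hence $3\mid s$. If $s$ were equal to $3$, then $\pm(D-aL)$ would be effective and orthogonal to $L$, thus a sum of curves of $\cC$. This is impossible, since it has fractional coefficients.

Suppose that $s\in\{1,2\}$. By transitivity, some translation $\tau$ satisfies $\Supp(\tau_*D)\neq\Supp(D)$. The set $\Supp(D-\tau_*D)$ contains the symmetric difference of these two sets and lies in their union, so it has between $1$ and $4$ elements. But the coefficient of $L$ in $D-\tau_*D$ is zero, which contradicts \eqref{eq:six}.

Therefore $s=3$, and $a\in\frac13\ZZ\setminus\ZZ$ by \eqref{eq:six}. Since $a^2L^2=D^2+2$ is an integer, $9$ divides the even number $L^2$.
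\end{proof}

\section{Construction of the second configuration}

\subsection{The classes $B_1'$ and $L'$}

We rewrite $B_1'$ and, following \cite{RS}, introduce $L'$:
\[
B_1'=my_0L-\tfrac12x_0F_1-\tfrac12A_1,\qquad L'=x_0L-dy_0F_1.
\]
Both are orthogonal to $A_j$ and $B_j$ for $j\geq2$. As $L,F_1,A_1$ are pairwise orthogonal, \eqref{eq:Pell} and \eqref{eq:md} give
\begin{equation}\label{eq:numbers}
\begin{array}{llll}
B_1'^2=-2,\quad & B_1'A_1=1,\quad & B_1'L=3dy_0,\quad & \\[2pt]
L'^2=L^2, & L'A_1=0, & L'B_1=3dy_0, & L'B_1'=0.
\end{array}
\end{equation}
Part a) of Theorem \ref{thm:Main} thus amounts to the next proposition.

\subsection{Irreducibility of $B_1'$}

\begin{prop}\label{prop:Irr}
If $18\nmid L^2$ or $3\mid y_0$, then $B_1'$ is the class of a $(-2)$-curve.
\end{prop}

\begin{proof}
Since $B_1'^2=-2$ and $B_1'L>0$, the class $B_1'$ is represented by an effective divisor which has components outside $\cC$. The class $L'$ is orthogonal to $B_1'$ and non-negative on the curves of $\cC$, so some component $\Gamma\notin\cC$ satisfies $L'\Gamma\leq0$. We prove that $\Gamma=B_1'$.

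By Lemma \ref{lem:Supp} i), the numbers
\[
x=\Gamma F_1,\qquad y=\tfrac1d\Gamma L,\qquad u=\Gamma A_1
\]
are non-negative integers, and the decomposition of $\Gamma$ reads
\begin{equation}\label{eq:Gamma}
\Gamma=\tfrac13myL-\tfrac16xF_1-\tfrac12uA_1+\Gamma_2+\dots+\Gamma_9 .
\end{equation}
The inequalities $0<\Gamma L\leq B_1'L$ and $L'\Gamma\leq0$ become
\begin{equation}\label{eq:bounds}
0<y\leq3y_0,\qquad x\geq\frac{x_0}{y_0}\,y>\sqrt\Delta\,y .
\end{equation}
Put $n_j=-6\Gamma_j^2\geq0$. Squaring \eqref{eq:Gamma}, we get
\[
-6\Gamma^2=(x^2-\Delta y^2)+3u^2+n_2+\dots+n_9 .
\]
The first term on the right is positive by \eqref{eq:bounds}. Hence $\Gamma$ is a $(-2)$-curve, the left side is $12$, and every $n_j$ is less than $12$. Now $n_j=4(p^2+pq+q^2)$, where $p=\Gamma A_j$ and $q=\Gamma B_j$ are non-negative integers. So for $j\geq2$ either $\Gamma_j=0$, or $n_j=4$; in the second case $\Gamma_j^2=-\frac23$ and $j\in\Supp(\Gamma)$. Writing $r=|\Supp(\Gamma)\setminus\{1\}|$, we obtain
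\begin{equation}\label{eq:key}
0<x^2-\Delta y^2=12-3u^2-4r .
\end{equation}
In particular $u\leq1$, $r\leq2$ and $|\Supp(\Gamma)|\leq3$.

\smallskip
\textbf{Case 1: $\Supp(\Gamma)\neq\emptyset$.} By Lemma \ref{lem:Supp} ii), we have $r=2$, $3\nmid y$ and $18\mid L^2$. Thus $3\mid\Delta$, and $3\mid y_0$ by hypothesis. By \eqref{eq:key}, the integer $N=x^2-\Delta y^2$ is $1$ or $4$. It follows that $3\nmid x$, and that $x$ is even if $N=4$. Therefore
\[
\frac{(x+y\sqrt\Delta)^2}{N}=\frac{x^2+\Delta y^2}{N}+\frac{2xy}{N}\sqrt\Delta
\]
is an integer solution of \eqref{eq:Pell} whose second coordinate is prime to $3$. But that coordinate is a multiple of $y_0$, so this case does not occur.

\smallskip
\textbf{Case 2: $\Supp(\Gamma)=\emptyset$.} Here $r=0$ and $\Gamma\in\frac13myL+R_1$. Hence $3\mid x$, because $F_1R_1\subset3\ZZ$, and $3\mid my$, because $L$ is primitive. We claim that $3\mid y$. This is clear if $m=1$. If $m=3$, then $\Delta=12t$ with $t\equiv1\bmod3$; dividing \eqref{eq:key} by $3$ gives $u^2\equiv1+y^2\bmod 3$, and the claim holds since $2$ is not a square modulo $3$.

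Consequently $9$ divides $x^2-\Delta y^2=12-3u^2$. So $u=1$, and $(x/3,y/3)$ is a solution of \eqref{eq:Pell} in positive integers. As $y/3\leq y_0$, it is the fundamental solution, and \eqref{eq:Gamma} reads $\Gamma=B_1'$.
\end{proof}

\section{Two distinct generalized Kummer structures}

We use two known results.
\begin{itemize}
\item If the transcendental lattice of a complex projective K3 surface has odd rank, its only Hodge isometries are $\pm\mathrm{id}$ \cite[Chapter 3, Corollary 3.5]{Huybrechts}.
\item The surface obtained by contracting a $9\bA_2$-configuration on a K3 surface has a cyclic triple cover, branched exactly over the nine cusps, which is a complex torus \cite{Barth1}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:Main} b)]
Suppose that an automorphism $g$ maps $\cC$ to $\cC'$. By \eqref{eq:numbers}, the class $L'$ is orthogonal to the $18$ independent classes of $\cC'$ and has square $L^2$. The same holds for $g_*L$, so $g_*L=\pm L'$. The sign is $+$, since $g_*L$ is nef and $L'L>0$. On the transcendental lattice $T(X)$, which has rank $3$, the map $g_*$ is multiplication by some $\varepsilon=\pm1$.

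By Lemma \ref{lem:Supp} i), the linear form $D\mapsto\frac1dDL$ is integral on $\NS(X)$. As $\NS(X)$ is primitive in the unimodular lattice $H^2(X,\ZZ)$, this form is the intersection with some $h\in H^2(X,\ZZ)$. Then $h-\frac1dL\in T(X)\otimes\QQ$, and so
\[
g_*h-\varepsilon h=\frac{L'-\varepsilon L}{d}=\frac{x_0-\varepsilon}{d}\,L-y_0F_1 .
\]
The left side is integral and $L$ is primitive. Hence $x_0\equiv\varepsilon\bmod d$, contrary to the hypothesis.

By Barth's theorem, $\cC'$ is the exceptional locus of a minimal resolution $X\to A'/G'$, where $A'$ is a torus and $G'$ has order $3$. Since $X$ is a projective K3 surface, $A'$ is an abelian surface and $G'$ is symplectic. An isomorphism $(A,G)\simeq(A',G')$ would descend to the quotients and lift to their minimal resolutions, giving an automorphism of $X$ that maps $\cC$ to $\cC'$. The two generalized Kummer structures are therefore distinct.
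\end{proof}

\section{Examples}

\subsection{Cases $L^2=20$ and $L^2=126$}

These two values belong to the list in \cite{RS}, and illustrate the two alternatives in the hypothesis. For $L^2=20$ we have $d=20$, $\Delta=120$ and $(x_0,y_0)=(11,1)$. For $L^2=126=7\cdot18$ we have $d=42$, $\Delta=84$ and $(x_0,y_0)=(55,6)$. In both cases $x_0\not\equiv\pm1\bmod d$, so the respective curves
\[
3L-6A_1-11B_1\qquad\text{and}\qquad 6L-28A_1-55B_1
\]
give a second generalized Kummer structure.

\subsection{Case $L^2=18$}

Here $(x_0,y_0)=(7,2)$, so Theorem \ref{thm:Main} does not apply. Let us show that its conclusion fails. For this example only, we use the description of $\NS(X)$ in \cite[Theorem 2 and Remark 3]{RS}: after numbering the nine pairs and ordering each of them suitably, the class
\[
E=\tfrac13(L-F_1-F_2-F_3)
\]
is integral. It satisfies $E^2=0$, $EL=6$, and $EA_j=0$, $EB_j=1$ for $j\leq3$. The classes
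\[
P=2E-A_1-B_1+B_2+B_3,\qquad Q=E-A_1
\]
have square $-2$ and positive degree, so they are effective. The class $B_1'$ and its analogue with $A_1$ and $B_1$ exchanged decompose as
\begin{align*}
2L-4A_1-7B_1&=3P+A_1+(2A_2+B_2)+(2A_3+B_3),\\
2L-7A_1-4B_1&=6Q+A_1+2F_2+2F_3 .
\end{align*}
A $(-2)$-curve is the only effective divisor in its class, so neither of these is the class of a $(-2)$-curve. Thus the hypothesis of Theorem \ref{thm:Main} cannot be removed, even if one allows the exchange of $A_1$ and $B_1$ proposed in \cite[Proposition 14 b)]{RS}. This does not affect \cite[Theorem 1]{RS}.

\end{document}
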